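\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\ZS}{Zappa--Sz\'ep}
\newcommand{\zs}{\bowtie}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\NF}{NF}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\ZS{} products of Garside monoids via greatest prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gebhardt and Tawn showed that a \ZS{} product $K=G\zs H$ is a Garside monoid exactly when $G$ and $H$ are, and that the factors are then parabolic and determine the lattices and normal forms of~$K$.

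We give a short proof from the definitions. Sending an element to its greatest prefixes in $G$ and in $H$ embeds the prefix order of $K$ as a lower set of $G\times H$, and counting covers shows that this map is onto. The greatest common prefix of all left multiples of $\Delta_G\Delta_H$ is then a Garside element. A variant of the argument covers quasi-Garside monoids.
\end{abstract}

\section{Introduction}

In a direct or semidirect product of two groups, each element splits in exactly one way into an element of the first group followed by an element of the second. A \ZS{} product \cite{Zappa,Szep} keeps this property and asks for nothing else. For groups, inversion provides the splitting in the other order. For monoids, it has to be assumed.

\begin{definition}[{\cite[Definition~1]{GT}}]
Let $G$ and $H$ be submonoids of a monoid~$K$. We write $K=G\zs H$, and call $K$ their \emph{\ZS{} product}, if both multiplication maps $G\times H\to K$ and $H\times G\to K$ are bijective. The two resulting expressions for an element are its \emph{$GH$-decomposition} and its \emph{$HG$-decomposition}.
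\end{definition}

Brin \cite{Brin} developed the general theory of such products. They entered Garside theory as the crossed products of Picantin \cite{Picantin}, who built a Garside structure from factors equipped with compatible bijective actions. Rump \cite{Rump} later extended Picantin's decomposition theory by means of $L$-algebras.

Gebhardt and Tawn \cite{GT} removed all hypotheses on the actions. Their main result is that $K=G\zs H$ is a Garside monoid if and only if $G$ and $H$ are. In that case the factors are parabolic, and $(g,h)\mapsto g\vee h$ is a lattice isomorphism $G\times H\to K$ compatible with normal forms. Their proof introduces four actions of the factors on each other, shows that these are bijective, and develops a calculus for the actions and their inverses. To obtain a Garside element of $K$, it combines this calculus with Picantin's results on the quasi-centre.

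\medskip\noindent
The theorem we prove is theirs. This paper contributes the following.
\begin{enumerate}
\item We construct the inverse of the lattice isomorphism first. It can be read off from the two decompositions of an element, so no actions are needed, and it is an order embedding before any least common multiple is known to exist in~$K$.
\item We show that $\bigwedge_{k\in K}k\Delta_G\Delta_H$ is a Garside element of $K$ for any Garside elements $\Delta_G$ and $\Delta_H$ of the factors. This replaces the theory of the quasi-centre and the identities for complements by a few lines.
\item We show that the equivalence also holds for quasi-Garside monoids, whose sets of atoms may be infinite.
\end{enumerate}
The passage from $K$ to its factors was already short in \cite{GT}, and we keep that argument. Other debts are recorded where they occur. The rewriting algorithms and the characterisation of indecomposable monoids in \cite{GT} are separate results, which we do not revisit.

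\medskip\noindent
Section~\ref{S:bg} collects definitions and elementary facts. Section~\ref{S:proj} constructs the embedding, and Section~\ref{S:gar} proves the equivalence and the lattice isomorphism. Section~\ref{S:nf} deduces the statements on normal forms. Section~\ref{S:quasi}, on which nothing else depends, treats quasi-Garside monoids.

\section{Background}\label{S:bg}

Our conventions are those of \cite{GT}; general references are \cite{DP,Book}.

Let $M$ be a monoid and $x,y\in M$. We call $x$ a \emph{prefix} of $y$, written $x\pre y$, if $y\in xM$; a \emph{suffix} if $y\in Mx$; and a \emph{factor} if $y\in MxM$. The monoid is \emph{conical} if $xy=1$ forces $x=y=1$. If $M$ is cancellative and conical, then $\pre$ is a partial order. The symbols $\wedge$ and $\vee$ refer to this order. In a poset, $y$ \emph{covers} $x$ if $x<y$ and nothing lies strictly between them, and a \emph{lower set} is a subset containing everything below any of its elements. Products of posets are ordered coordinatewise.

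An \emph{atom} is a non-trivial element that is not a product of two non-trivial elements. The monoid is \emph{atomic} if each $x$ is a product of atoms and there is a greatest number $\|x\|$ of atoms in such a product. We call $\|x\|$ the \emph{height} of~$x$. An element $\Delta$ is \emph{balanced} if its prefixes and its suffixes form the same set $\Div(\Delta)$.

\begin{definition}
A cancellative atomic monoid $M$ is \emph{quasi-Garside} if its prefix and suffix relations are lattice orders and it has a balanced element $\Delta$ such that $\Div(\Delta)$ generates~$M$. We call $\Delta$ a \emph{quasi-Garside element} and the members of $\Div(\Delta)$ \emph{simple}. If $\Div(\Delta)$ is finite, we drop the word ``quasi''.
\end{definition}

Such a monoid is conical, since $\pre$ is antisymmetric.

\begin{definition}[\cite{Godelle}]
A submonoid $P$ of $M$ is \emph{parabolic} if there is a balanced simple element $\delta$ such that $P$ is generated by the atoms in $\Div(\delta)$ and $\Div(\delta)=\Div(\Delta)\cap P$.
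\end{definition}

The following facts are standard. We include their proofs for completeness.

\begin{lemma}\label{L:bg}
Let $M$ be cancellative and conical.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The elements covering $x$ are the products $xa$, where $a$ is an atom.
\item $M$ is atomic if and only if, for each $x$, the chains from $1$ to $x$ have bounded length. In that case $\|x\|$ is the greatest such length, and two elements that are factors of each other are equal.
\item If $M$ is atomic and $\pre$ is a lattice order, then every non-empty $S\subseteq M$ has a meet, and $x\bigwedge S=\bigwedge xS$.
\item If $\Delta$ is a quasi-Garside element, then all atoms and all factors of $\Delta$ are simple, and $M\Delta=\Delta M$. If $\Delta$ is a Garside element, then there are finitely many atoms and each element has finitely many prefixes.
\end{enumerate}
\end{lemma}

\begin{proof}
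Left multiplication by $x$ is an order isomorphism from $M$ onto the set $xM$ of elements above~$x$. This gives (a). Chains from $1$ to $x$ correspond to factorisations of $x$ into non-trivial elements, and a longest factorisation consists of atoms. Together with $\|uxv\|\ge\|u\|+\|x\|+\|v\|$, this gives (b).

For (c), among the meets of finite non-empty subsets of $S$, one of least height is the meet of~$S$. The formula holds because $\bigwedge xS$ lies in $xM$.

For (d), atoms are simple because the simple elements generate $M$, and a factor of $\Delta$ is simple because it is a suffix of a prefix. For simple $s$, write $\Delta=ss'=s's''$; then $s\Delta=\Delta s''$. Hence $M\Delta\subseteq\Delta M$, and the reverse inclusion is symmetric. Finally, a prefix of $x$ is a product of at most $\|x\|$ atoms.
\end{proof}

The remaining notions are needed only in Section~\ref{S:nf}. For simple $s$, define $\partial s$ by $s\,\partial s=\Delta$. The \emph{normal form} $\NF(x)$ is the factorisation $x=x_1\cdots x_\ell$ into non-trivial simple elements with $x_i=\Delta\wedge(x_i\cdots x_\ell)$. Equivalently, $\partial x_i\wedge x_{i+1}=1$ for all $i<\ell$ \cite{DP,Book}. Putting $x_i=1$ for $i>\ell$, one has
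\begin{equation}\label{E:nf}
x_1\cdots x_i=x\wedge\Delta^i\qquad(i\ge0).
\end{equation}
Indeed, since $M\Delta=\Delta M$, right multiplication by $\Delta$ is an order isomorphism from $M$ onto $\Delta M$. So if $y=x_1\cdots x_i=x\wedge\Delta^i$, then $y\Delta=x\Delta\wedge\Delta^{i+1}$, and hence $x\wedge\Delta^{i+1}=x\wedge y\Delta=yx_{i+1}$.

We write $\inf(x)$ for the largest $i$ with $\Delta^i\pre x$, and $\sup(x)$ for the smallest $i$ with $x\pre\Delta^i$.

\section{Projections onto the factors of \ZS{} products}\label{S:proj}

In this section, $K=G\zs H$ with $G$ and $H$ cancellative and conical. The letters $g$ and $h$, with or without decorations, denote elements of $G$ and $H$ respectively.

\begin{definition}
For $x\in K$, define $p(x),\tp(x)\in G$ and $q(x),\tq(x)\in H$ by
\[
x=p(x)\,\tq(x)=q(x)\,\tp(x),
\]
and put $\pi(x)=(p(x),q(x))$. Thus $\pi(x)=(g,h)$ if and only if $x\in gH\cap hG$.
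\end{definition}

We use two symmetries. Exchanging $G$ and $H$ exchanges $p,\tp$ with $q,\tq$. Passing to opposite monoids exchanges prefixes with suffixes and $p,q$ with $\tp,\tq$.

\subsection{Basic properties}

Uniqueness of decompositions gives
\begin{equation}\label{E:rules}
p(gx)=g\,p(x),\qquad \tq(gx)=\tq(x),\qquad p(xh)=p(x),\qquad q(xg)=q(x).
\end{equation}

\begin{lemma}\label{L:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is cancellative.
\item If $g\pre x$, then $p(x)\in gG$. So $p(x)$ is the greatest prefix of $x$ lying in~$G$.
\item Every factor of an element of $G$ lies in~$G$, and likewise for $H$.
\end{enumerate}
In particular, $K$ is conical, its prefix order restricts to those of $G$ and $H$, and its set of atoms is the disjoint union of theirs.
\end{lemma}

\begin{proof}
If $gx=gy$, then \eqref{E:rules} gives $p(x)=p(y)$ and $\tq(x)=\tq(y)$, so $x=y$. By symmetry, elements of both factors can be cancelled on either side, which proves (a). Part (b) is the first identity in \eqref{E:rules}.

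For (c), let $xy\in G$. Part (b) for $H$ gives $1=q(xy)\in q(x)H$. Hence $q(x)=1$, that is, $x\in G$. Symmetrically, $y\in G$.

The final assertions follow from (c), since $G\cap H=\{1\}$ and an atom $gh$ of $K$ must equal $g$ or~$h$.
\end{proof}

\begin{remark}
Part (c) is \cite[Lemma~17]{GT}. Part (a) is obtained in \cite[Lemma~22]{GT} under an injectivity hypothesis on the actions. Having decompositions in both orders makes that hypothesis unnecessary.
\end{remark}

\subsection{Projections and the prefix order}

One may picture $x$ as a rectangle with sides $p(x)$ and $q(x)$, much like a path in a graph of rank two \cite{KP}. The next result says that the prefixes of $x$ are the points of this rectangle.

\begin{proposition}\label{P:embed}
Suppose that any two elements of $H$ have a common upper bound for~$\pre$. Then $\pi$ is an order isomorphism from $K$ onto a lower set of $G\times H$.
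\end{proposition}

\begin{proof}
The map $\pi$ preserves order by Lemma~\ref{L:basic}(b).

To see that it is injective, take two elements $gh_1=hg_1$ and $gh_2=hg_2$ with image $(g,h)$. Choose $u_1,u_2\in H$ with $h_1u_1=h_2u_2$. Then
\[
hg_1u_1=gh_1u_1=gh_2u_2=hg_2u_2 .
\]
Cancelling $h$ leaves two $GH$-decompositions of one element, so $g_1=g_2$.

Now let $(g,h)\pre\pi(x)$. We find $y\pre x$ with $\pi(y)=(g,h)$. As $g\pre x$, we can write $x=gh'g'$. Then $h\pre q(x)=q(gh')\pre gh'$, so we can write $gh'=hg''h''$. The prefix $y=hg''$ of $x$ satisfies $q(y)=h$ and $p(y)=p(yh'')=p(gh')=g$.

Thus the image of $\pi$ is a lower set. Moreover, if $\pi(z)\pre\pi(x)$, then $\pi(z)=\pi(y)$ for some $y\pre x$, and $z=y$ by injectivity.
\end{proof}

\begin{remark}
The injectivity step is a shortened form of \cite[Lemma~20]{GT}, and only this step uses common upper bounds. If the factors act by bijections in the sense of \cite{GT}, then $\pi$ is bijective by assumption. The rest of the proof therefore also yields \cite[Theorem~30]{GT} in its stated generality.
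\end{remark}

\section{Projections in the case of Garside monoids}\label{S:gar}

We first identify the lattices. Theorems~\ref{T:down} and~\ref{T:up} then give the two directions of the equivalence.

\begin{theorem}[{cf.\ \cite[Proposition~3.12]{Picantin}, \cite[Theorem~30]{GT}}]\label{T:lattice}
Let $K=G\zs H$ with $G$ and $H$ Garside monoids. Then $\pi\colon K\to G\times H$ is an isomorphism of prefix orders, with inverse $(g,h)\mapsto g\vee h$. Likewise, $(\tp,\tq)$ is an isomorphism of suffix orders. In particular, both orders on $K$ are lattices.
\end{theorem}

\begin{proof}
Let $n$ be the number of atoms of $G$ plus the number of atoms of~$H$. By Lemmas~\ref{L:bg}(a) and~\ref{L:basic}, each element of $K$ is covered by exactly $n$ elements, and so is each element of $G\times H$.

As an isomorphism onto a lower set, $\pi$ maps the covers of $x$ injectively to covers of $\pi(x)$, and hence onto them. So its image contains $(1,1)$ and is closed under passing to covers. Since $G$ and $H$ are generated by atoms, $\pi$ is surjective.

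Finally, $(g,h)=(g,1)\vee(1,h)=\pi(g)\vee\pi(h)$. The assertion about suffixes follows by symmetry.
\end{proof}

\begin{theorem}[{\cite[Theorem~34]{GT}}]\label{T:down}
Let $K=G\zs H$ be a Garside monoid with Garside element~$\Delta$. Then $G$ and $H$ are parabolic submonoids, and they are Garside monoids with Garside elements $\Delta_G=p(\Delta)$ and $\Delta_H=q(\Delta)$. Moreover, $\Delta=\Delta_G\Delta_H=\Delta_H\Delta_G$.
\end{theorem}

\begin{proof}
Submonoids of $K$ are cancellative and conical, so Lemma~\ref{L:basic} applies. By part (c), $G$ is atomic, closed under $\wedge$, and generated by $S=\Div(\Delta)\cap G$. By part (b), $g$ and $g'$ are prefixes of $p(g\vee g')$, so $g\vee g'=p(g\vee g')\in G$. Thus $G$ is a sublattice for the prefix order, and symmetrically for the suffix order.

By (b) and (c), $S$ is the set of prefixes of $p(\Delta)$. Symmetrically, it is the set of suffixes of $\tp(\Delta)$. These two elements lie in $S$, so they are factors of each other and hence equal. Therefore $\Delta_G$ is balanced with $\Div(\Delta_G)=S$. It follows that $\Delta_G$ is a Garside element of $G$ and that $G$ is parabolic.

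The same holds for $H$, and the two decompositions of $\Delta$ give the last assertion.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem~37]{GT}}]\label{T:up}
Let $K=G\zs H$, where $G$ and $H$ are Garside monoids with Garside elements $\Delta_G$ and $\Delta_H$. Then $K$ is a Garside monoid with Garside element
\[
\Delta=\bigwedge_{k\in K}k\,\Delta_G\Delta_H .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:basic} and Theorem~\ref{T:lattice}, $K$ is cancellative, both of its orders are lattices, and each element has finitely many prefixes. So $K$ is atomic and $\Delta$ exists, by Lemma~\ref{L:bg}(b),(c).

\emph{Every atom is a prefix of $\Delta$.} Let $a$ be an atom of $G$ and let $k=hg\in K$. The element $\pi^{-1}(a,h)$ lies in $hG$ and covers $\pi^{-1}(1,h)=h$. Hence it equals $ha'$ for an atom $a'$ of~$G$. By Lemma~\ref{L:bg}(d) we have $a'\pre\Delta_G\pre g\Delta_G$, so
\[
a=p(ha')\pre ha'\pre hg\Delta_G=k\Delta_G\pre k\Delta_G\Delta_H .
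\]
By symmetry, every atom of $H$ is a prefix of $k'\Delta_H$ for all $k'\in K$, in particular for $k'=k\Delta_G$.

\emph{The element $\Delta$ is balanced.} For any $x\in K$, the element $x\Delta=\bigwedge_k xk\Delta_G\Delta_H$ is the meet of a subfamily of the family defining~$\Delta$. Hence $\Delta\pre x\Delta$. If $\Delta=xs$, cancelling $x$ gives $s\pre\Delta$. So every suffix of $\Delta$ is a prefix. By cancellativity, the suffixes and the prefixes are each in bijection with the factorisations $\Delta=xs$. As there are finitely many prefixes, the two sets coincide.

Thus $\Div(\Delta)$ is finite and generates~$K$.
\end{proof}

\begin{remark}
The formula imitates the normal core of a subgroup. The final count of prefixes and suffixes is a familiar device; see for instance \cite{Thin}.

Any Garside element $\Delta'\pre\Delta_G\Delta_H$ of $K$ satisfies $\Delta'\pre k\Delta'\pre k\Delta_G\Delta_H$ for all~$k$. So $\Delta$ is the greatest Garside element of $K$ below $\Delta_G\Delta_H$. By Theorem~\ref{T:down}, every Garside element of $K$ arises from the formula.
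\end{remark}

\begin{example}
Following \cite[Example~36]{GT}, let $G$ be free commutative on $a,b$, let $H$ be free on $c$, and let $K$ be the semidirect product in which $ca=bc$ and $cb=ac$. For $\Delta_G=a^2b$ and $\Delta_H=c$, the product $a^2bc$ is not balanced. Its left multiples include $ca^2bc=ab^2c^2$, and the formula returns $\Delta=abc$.
\end{example}

\section{Normal forms in \ZS{} products}\label{S:nf}

Let $K=G\zs H$ be a Garside monoid with non-trivial factors. Fix a Garside element $\Delta$ of $K$, and give the factors the Garside elements $\Delta_G,\Delta_H$ of Theorem~\ref{T:down}. The triples obtained in this way are exactly the \ZS{} Garside structures of \cite[Definition~40]{GT}.

\begin{theorem}[{cf.\ \cite[Theorems~41 and~54, Corollary~55]{GT}}]
Let $x=g\vee h$ with $g\in G$ and $h\in H$. Let $(x_i)$, $(g_i)$ and $(h_i)$ be the normal forms of $x$, $g$ and $h$ in their respective monoids, continued by trivial terms. Then
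\[
x_1\cdots x_i=(g_1\cdots g_i)\vee(h_1\cdots h_i)\qquad(i\ge0),
\]
and
\[
\inf(x)=\min\{\inf(g),\inf(h)\},\qquad \sup(x)=\max\{\sup(g),\sup(h)\}.
\]
Sending $(\NF(g),\NF(h))$ to $\NF(g\vee h)$, or to $\NF(gh)$, defines a bijection from the product of the normal form languages of $G$ and $H$ to that of~$K$.
\end{theorem}

\begin{proof}
Since $\Delta_G$ and $\Delta_H$ commute, $\pi(\Delta^i)=(\Delta_G^i,\Delta_H^i)$. Theorem~\ref{T:lattice} now gives the formulae for $\inf$ and $\sup$. It also gives $\pi(x\wedge\Delta^i)=(g\wedge\Delta_G^i,\,h\wedge\Delta_H^i)$, which is the first formula by \eqref{E:nf}. The last assertion holds because $(g,h)\mapsto g\vee h$ and $(g,h)\mapsto gh$ are bijections $G\times H\to K$.
\end{proof}

The local condition for normality splits as well. It expresses the normal form automaton of $K$ in terms of those of the factors.

\begin{proposition}[{cf.\ \cite[Proposition~47, Corollary~48]{GT}}]
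For simple $x,y\in K$,
\[
\partial x\wedge y=1\iff
\partial_G\tp(x)\wedge p(y)=1\ \text{ and }\ \partial_H\tq(x)\wedge q(y)=1 .
\]
\end{proposition}

\begin{proof}
The simple elements of $K$ are the factors of $\Delta=\Delta_H\Delta_G$. Hence a product $hg$ is simple if and only if both $h$ and $g$ are. Write $x=hg$, so that $g=\tp(x)$. For $u\in G$,
\[
u\pre\partial x\iff hgu\text{ is simple}\iff gu\text{ is simple}\iff u\pre\partial_Gg .
\]
By Lemma~\ref{L:basic}(b), $p(\partial x)=\partial_G\tp(x)$. Symmetrically, $q(\partial x)=\partial_H\tq(x)$. Now apply Theorem~\ref{T:lattice}.
\end{proof}

\section{The case of quasi-Garside monoids}\label{S:quasi}

The proof above counts twice: once for covers, and once for prefixes and suffixes. Both counts can be avoided, at the cost of a somewhat longer argument. A draft note in the arXiv source of \cite{GT} raises the possibility of this extension. We have not been able to determine how much of it can also be extracted from \cite{Rump}.

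\begin{theorem}
A monoid $K=G\zs H$ is quasi-Garside if and only if $G$ and $H$ are. In that case the factors are parabolic and the conclusions of Theorem~\ref{T:lattice} hold.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{T:down} applies unchanged to quasi-Garside monoids. Conversely, let $\Delta_G$ and $\Delta_H$ be quasi-Garside elements of the factors. By Lemma~\ref{L:bg}(d), elements of $G$ of height at most $n$ are prefixes of $\Delta_G^n$. So any set of elements of bounded height has a join, namely the meet of its upper bounds.

\emph{The map $\pi$ is onto.} Put $\lambda_h(g)=p(hg)$, so that $\pi(hg)=(\lambda_h(g),h)$. By Proposition~\ref{P:embed}, $\lambda_h$ is an order isomorphism from $G$ onto a lower set of~$G$. In particular, it preserves heights.

Let $e$ be the join of all elements of $G$ of height at most~$n$. As the image of $\lambda_h$ is a lower set, $e\wedge\lambda_h(e)=\lambda_h(f)$ for some $f\in G$. This element lies above $\lambda_h(g)$ whenever $\|g\|\le n$, so $e\pre f$ and hence $\lambda_h(e)\pre e$. Comparing heights gives $\lambda_h(e)=e$. Thus the image contains all elements of height at most $n$, for every~$n$.

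So each $\lambda_h$ is an order automorphism, and $\pi$ is onto. The conclusions of Theorem~\ref{T:lattice} follow as before, and $K$ is atomic by Lemma~\ref{L:bg}(b).

\emph{There is a quasi-Garside element.} Let $\sim$ be the equivalence relation on $G$ generated by $p(x)\sim\tp(x)$ for $x\in K$. Let $J$ be the union of the classes contained in $\Delta_GG=G\Delta_G$. Since $\tp(hg)=g$, the classes are the orbits of the group $\Lambda$ generated by the maps~$\lambda_h$. Hence
\[
J=\bigcap_{\lambda\in\Lambda}\lambda(\Delta_G)G=DG,
\qquad\text{where } D=\bigvee_{\lambda\in\Lambda}\lambda(\Delta_G).
\]
This join exists because its terms all have the same height. It is fixed by every $\lambda_h$, which means that $HD\subseteq DH$.

Passing to opposite monoids changes neither $\sim$ nor~$J$. So we also have $J=GD'$ for some $D'\in G$ with $D'H\subseteq HD'$. The elements $D$ and $D'$ are factors of each other, hence equal. Therefore $GD=DG$ and $HD=DH$, and so $KD=DK$.

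Likewise, there is $E\in H$ with $\Delta_H\pre E$ and $KE=EK$. The element $\Delta=DE$ satisfies $K\Delta=\Delta K$. If $\Delta=xs$, then $\Delta\pre x\Delta$ gives $s\pre\Delta$, and symmetrically every prefix of $\Delta$ is a suffix. So $\Delta$ is balanced. Every atom of $K$ is a factor of $\Delta$, and therefore lies in $\Div(\Delta)$.
\end{proof}

\end{document}
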